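\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Split}{Split}
\newcommand{\Covtop}{\mathrm{Cov}^{\mathrm{top}}}
\newcommand{\gtemp}{\pi_1^{\mathrm{temp}}}
\newcommand{\ga}{\pi_1^{\mathrm{alg}}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\Mb}{\overline M}
\newcommand{\mcal}{\mathcal}

\begin{document}

\title{Split coverings and cospecialization\\ of the $(p')$-tempered fundamental group}
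\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}
\subsection*{}
By a theorem of Grothendieck, the prime-to-$p$ fundamental group of the geometric fibers of a smooth proper morphism is unchanged by specialization. Over a nonarchimedean field, Andr\'e's tempered fundamental group \cite{andre} refines the algebraic one: it also records the topological coverings of the Berkovich spaces of all finite \'etale coverings. Its $(p')$-version is not constant in families. If $\widehat\ZZ'$ is the prime-to-$p$ completion of $\ZZ$, this group is $\ZZ\times\widehat\ZZ'$ for a Tate curve and $\widehat\ZZ'\times\widehat\ZZ'$ for an elliptic curve with good reduction.

Lepage showed that the variation is governed by \emph{cospecialization} homomorphisms, which go from the fiber with worse reduction to the fiber with better reduction. He treated curves in \cite{lep1} and polystable fibrations in \cite{lep2}; see also \cite{these}. We give a short proof of the main theorem of \cite{lep2}, in a stronger form.

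\subsection*{}
We call a morphism of fs log schemes a \emph{toroidal family} if it is proper, log smooth, saturated and vertical. Proper polystable log fibrations are examples. Let $Y$ be a locally noetherian log regular log scheme, and let $X\to Y$ be a toroidal family with geometrically connected fibers.

An \emph{analytic point} of $Y$ is a morphism $\bar\eta:\Spec O_C\to Y$, where $C$ is a complete, algebraically closed, nontrivially valued nonarchimedean field, which sends the generic point into the locus $Y_\tr$ where the log structure is trivial. We write $X_{\bar\eta}$ for the smooth proper $C$-variety $X_C$. The \emph{log reduction} of $\bar\eta$ is the closed point $\bar s$ of $\Spec O_C$, with the log structure induced by $O_C\setminus\{0\}$. It is a log geometric point of $Y$.

\begin{thm}\label{main}
Let $\bar\eta_1,\bar\eta_2$ be analytic points of $Y$, and let $\bar s_2\to\bar s_1$ be a specialization of their log reductions. Let $\LL$ be a set of primes not containing the characteristic of $\bar s_1$. There is a canonical continuous outer homomorphism
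\[\gtemp(X_{\bar\eta_1})^{\LL}\longrightarrow\gtemp(X_{\bar\eta_2})^{\LL}\]
with the following properties.
\begin{enumerate}[(i)]
\item It is an isomorphism if $\bar s_1$ and $\bar s_2$ lie in the same stratum of $Y$.
\item It has dense image and induces an isomorphism of pro-$\LL$ completions.
\item It is compatible with composition of specializations.
\end{enumerate}
\end{thm}

Theorem 0.2 of \cite{lep2} concerns the case where $Y$ is log smooth over a discrete valuation ring, $X\to Y$ is a polystable log fibration whose geometric fibers have interiorly free polysimplicial sets, and the $\bar\eta_i$ lie over discretely valued Berkovich points. None of these restrictions is needed here. The case of nondiscrete valuations is among the questions left open in the introduction of \cite{these}.

Lepage attaches a polysimplicial set to every Kummer \'etale (k\'et) covering. He extends Berkovich's retraction of polystable fibrations to such coverings, and builds maps between the polysimplicial sets by induction on the fibration and by gluing. We avoid all three constructions. Call a locally constant \'etale sheaf \emph{split} if it is constant over the residue field of every point. A Galois $\LL$-finite covering of $X_{\bar\eta_1}$ spreads out to a toroidal family $T$ over a local base. If $D$ is the closure of the stratum of $\bar s_2$ in that base, cospecialization is the composite
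\begin{equation}\label{chain}
\Covtop(T_{\bar\eta_2}^\an)\simeq\Split(T_{\bar s_2})\xleftarrow{\ \sim\ }\Split(T_D)\longrightarrow\Split(T_{\bar s_1})\simeq\Covtop(T_{\bar\eta_1}^\an).
\end{equation}
The two arrows are restriction functors, so their functoriality needs no construction. The outer equivalences use only the contractibility of one affine chart at a time, which we prove directly.

Several ingredients have precedents. The homotopy on a chart is Berkovich's \cite[\S5]{berk2}; see \cite{thu} for a toroidal version, and \cite[\S4]{grw} for the fibers of tropicalization in the semistable case. Completely split coverings are related to dual complexes by Kerz and Saito \cite[\S10]{ks}. Coverings of a special fiber are lifted to the generic fiber, in great generality, by Achinger, Lara and Youcis \cite{aly}. Stein factorization of normalized strata already appears in \cite[\S4.1]{lep2}. The results on finite coverings in \S\ref{finite} are known in substance (\cite{kisin}, \cite{lep1}, \cite[\S1.2]{lep2}). We reprove them, so that no result of \cite{lep1,lep2,these} is used.

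\subsection*{}
In \S1 we list the standard results on which we rely. In \S2 we study the two arrows in the middle of \eqref{chain}, and in \S3 we establish the outer equivalences. In \S4 we spread out finite coverings and prove Theorem~\ref{main}.

\section{Preliminaries}

\subsection{Tempered fundamental group}\label{temp}
Let $X$ be a connected smooth proper $C$-variety and let $x\in X(C)$. Let $(Z,z)$ be a pointed connected Galois covering of $(X,x)$ which is \emph{$\LL$-finite}, meaning that the order of its group $G$ is a product of primes in $\LL$. Let $Z^\infty$ be the universal topological covering of $Z^\an$, and put $\Pi_Z=\Gal(Z^\infty/X^\an)$. Taking the fiber at $z$ identifies the category $\Covtop(Z^\an)^G$ of $G$-equivariant topological coverings with the category of $\Pi_Z$-sets.

The category of $\LL$-tempered coverings of $X^\an$ is the direct limit of the categories $\Covtop(Z^\an)^G$, and
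\[\gtemp(X,x)^\LL=\varprojlim_{(Z,z)}\Pi_Z\]
\cite[III.2.1]{andre}. Its pro-$\LL$ completion is $\ga(X,x)^\LL$. The fiber functors at any two geometric points are isomorphic \cite[2.9]{dj}.

\subsection{Log schemes and k\'et coverings}
Log schemes and their fiber products are fs, and $\Mb=M/\mcal O^*$. A morphism $T\to S$ is \emph{vertical} if, at every geometric point, each element of $\Mb_T$ divides an element coming from $\Mb_S$. A toroidal family is thus smooth over $S_\tr$, and $T_\tr$ is the preimage of $S_\tr$. The \emph{strata} of a log scheme are the connected components of the loci where $\Mb^\gp$ has constant rank.

Given a chart $Q\to M$ and a face $F$ of $Q$, let $V_F$ be the closed subscheme cut out by $Q\setminus F$, and let $V_F^\circ\subset V_F$ be the open subscheme where $F$ is invertible. The $V_F^\circ$ form a partition, $\Mb^\gp=Q^\gp/F^\gp$ on $V_F^\circ$, and $V_F\cap V_{F'}=V_{F\cap F'}$ as schemes.

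\begin{enumerate}[(L1)]
\item A log regular scheme is normal, and its log structure consists of the functions invertible on the trivial locus. In any chart, $V_F$ is normal and $V_F^\circ$ is dense in it. A log scheme which is log smooth over a log regular one is log regular. (\cite[4.1, 7.2, 8.2, 11.6]{kato2}, \cite[\S2]{niziol}.)

\item A local homomorphism $P\to Q$ of sharp fs monoids is saturated if and only if $\ZZ[P]\to\ZZ[Q]$ is flat with geometrically reduced fibers. It is then injective, and $Q^\gp/P^\gp$ is torsion free. (\cite[4.1]{kato}, \cite[II.4.2]{tsuji}, \cite[I.4.8]{ogus}.)

\item A log smooth saturated morphism $T\to S$ is flat with geometrically reduced fibers. Its base changes are saturated, and their underlying schemes are the base changes of schemes. Suppose that $P=\Mb_{S,\bar s}$ is lifted to a chart of $S$. Then a geometric point $\bar t$ over $\bar s$ has an \'etale neighborhood which is strict \'etale over $S\times_{\Spec\ZZ[P]}\Spec\ZZ[Q]$, where $Q=\Mb_{T,\bar t}\oplus\ZZ^r$. (\cite{tsuji}, \cite[IV.3.3.1]{ogus}.)

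\item (Log purity.) If $S$ is log regular, k\'et coverings of $S$ are equivalent to finite \'etale coverings of $S_\tr$ that are tamely ramified at the generic points of $S\setminus S_\tr$ \cite[7.6]{ill}.

\item Let $S$ be the strict henselization of $Y$ at a log geometric point $\bar s$, with chart $P=\Mb_{Y,\bar s}$. For $n$ invertible on $S$, put $S_n=S\times_{\Spec\ZZ[P]}\Spec\ZZ[\frac1nP]$. It is strictly local and log regular. Every k\'et covering of $S$ becomes trivial on some $S_n$, and $\varprojlim S_n$ is the log strict localization $Y(\bar s)$ \cite[\S4]{ill}.
\end{enumerate}

A \emph{specialization} $\bar s_2\to\bar s_1$ is a $Y$-morphism $Y(\bar s_2)\to Y(\bar s_1)$. An analytic point factors canonically through the log strict localization at its log reduction.

\subsection{Connected components and descent}
For a morphism $U\to Z$ of noetherian schemes, let $U^{(n)}$ be the $n$-fold fiber power. Let $\mcal D(U/Z)$ be the category whose objects consist of sets $\Lambda_a$, for $a\in\pi_0(U)$, and bijections $c(\rho):\Lambda_{p_1\rho}\to\Lambda_{p_2\rho}$, for $\rho\in\pi_0(U^{(2)})$, such that
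\[c(p_{13}\omega)=c(p_{23}\omega)\,c(p_{12}\omega)\qquad\text{for all }\omega\in\pi_0(U^{(3)}).\]
A sheaf is \emph{piecewise constant} if it is constant on each connected component.

\begin{enumerate}[(S1)]
\item \'Etale sheaves of sets satisfy effective descent along surjections $U\to Z$ which are finite or \'etale \cite[VIII.9.4]{sga4}. For such a surjection, $\mcal D(U/Z)$ is therefore the category of sheaves on $Z$ that become piecewise constant on $U$.

\item Let $V$ be proper over a strictly local noetherian scheme $D$. Then $V$ and its closed fiber have the same $\pi_0$. If $V$ is moreover flat with geometrically reduced fibers, then $\pi_0(V_{\bar s})\to\pi_0(V)$ is bijective for every geometric point $\bar s$ of $D$, because the Stein factorization is \'etale \cite[X.1.2]{sga1}.

\item Let $X\to B$ be smooth and proper, with geometrically connected fibers and a section $e$. Let $G$ be a finite group of order invertible on $B$. The isomorphism classes of $G$-torsors on $X$ trivialized along $e$ form a finite locally constant sheaf on $B$, with stalks $\Hom(\ga(X_{\bar y},e),G)$. This is Grothendieck's specialization theorem \cite[X.2.9, X.3.9, XIII.2.9]{sga1}.
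\end{enumerate}

\subsection{Generic fibers of formal schemes}
Let $\mathfrak V$ be a flat separated formal scheme of finite type over $O_C$, with special fiber $V$ and Berkovich generic fiber $\mathfrak V_\eta$ \cite[\S1]{berkvc}.

\begin{enumerate}[(F1)]
\item The space $\mathfrak V_\eta$ is compact Hausdorff. Any two of its points come from $O_{C'}$-points, for one complete algebraically closed extension $C'$ of $C$. A surjective \'etale morphism induces a surjection of generic fibers. The generic fiber of a fiber product maps onto the fiber product of the topological spaces.

\item If $\mathfrak V$ is affine, a nonzero function on it is of the form $cf$, with $c\in O_C$ and $f$ nonzero on $V$ \cite[5.2.7/8]{bgr}. If $V$ is reduced, it follows that idempotents on $\mathfrak V_\eta$ come from $\mathfrak V$, so that $\pi_0(\mathfrak V_\eta)=\pi_0(V)$.
\end{enumerate}

\section{Split coverings of a toroidal family}

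In this section we show that a split sheaf on a geometric fiber extends uniquely over the closure of the corresponding stratum of the base. We do so by detecting split sheaves on a finite cover whose fiber powers all satisfy the hypotheses of (S2).

\subsection{Split sheaves}

\begin{dfn}
An \'etale sheaf of sets on a scheme $Z$ is \emph{split} if it is locally constant and its pullback to $\Spec\kappa(z)$ is constant for every $z\in Z$. The category of split sheaves is denoted by $\Split(Z)$.
\end{dfn}

Any pullback of a split sheaf is split.

\begin{lem}\label{const}
Let $\mcal F$ be an \'etale sheaf on a noetherian scheme $Z$.
\begin{enumerate}[(a)]
\item If $Z$ is normal and $\mcal F$ is split, then $\mcal F$ is piecewise constant.
\item Suppose that $Z$ is covered by a finite family of connected closed subschemes, stable under intersection and with a common point. If $\mcal F$ is constant on each of them, it is constant.
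\end{enumerate}
\end{lem}
\begin{proof}
(a) Assume $Z$ connected, and let $j$ be the inclusion of its generic point. Connected \'etale $Z$-schemes are irreducible. So $\mcal G\to j_*j^*\mcal G$ is an isomorphism if $\mcal G$ is constant, hence also if $\mcal G$ is locally constant. Since $j^*\mcal F$ is constant, so is $\mcal F$.

(b) On each member of the family, take the unique trivialization which is the identity on the stalk at a fixed common geometric point. These agree on the intersections, which are connected. They glue by (S1).
\end{proof}

\subsection{Extension over the closure of a stratum}
Let $S$ be strictly local and log regular, with chart $P$ equal to $\Mb$ at the closed point. Let $E$ be a face of $P$, and put $D=V_E$ and $D^\circ=V_E^\circ$. Then $D$ is strictly local and normal, and it is the closure of the stratum $D^\circ$.

\begin{prop}\label{ext}
Let $T\to S$ be a toroidal family and let $\bar s$ be a geometric point of $D$. The restriction functor $\Split(T_D)\to\Split(T_{\bar s})$ is fully faithful. It is an equivalence if $\bar s$ lies in $D^\circ$.
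\end{prop}
\begin{proof}
For each $r$, consider the locus in $T_{D^\circ}$ where $\Mb^\gp_T$ has rank $r$, and let $\widetilde T_r$ be the normalization of its closure. Put $\widetilde T=\coprod_r\widetilde T_r$. This construction commutes with \'etale localization. As $T$ is proper over $S$, it is covered by charts $U$ as in (L3). Since $T$ is log regular, (L1) gives
\begin{equation}\label{local}
\widetilde T\times_TU=\coprod_{F\cap P=E}V_F,
\end{equation}
where $F$ runs through faces of $Q$, and $V_F$ belongs to the part indexed by the corank of $F$. So $\widetilde T\to T_D$ is finite. It is surjective because $T_{D^\circ}$ is dense in $T_D$, by flatness.

The scheme $V_F$ is \'etale over $D\times_{\Spec\ZZ[E]}\Spec\ZZ[F]$. The $\ZZ[E]$-algebra $\ZZ[F]$ is a retract of $\ZZ[Q]/(P\setminus E)$, which is flat with geometrically reduced fibers by (L2). Hence $V_F\to D$ has the same two properties. The faces in \eqref{local} are stable under intersection, so each fiber power $\widetilde T^{(n)}$ over $T_D$ is again locally a disjoint union of schemes $V_F$. Thus (S2) applies to $\widetilde T^{(n)}\to D$, and restriction is an equivalence
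\[\mcal D(\widetilde T/T_D)\xrightarrow{\ \sim\ }\mcal D(\widetilde T_{\bar s}/T_{\bar s})\]
for every geometric point $\bar s$ of $D$. By (S1), it remains to prove the following claim.

\smallskip
\emph{Let $B$ be $D$ or a geometric point of $D^\circ$. A sheaf $\mcal F$ on $T_B$ is split if and only if it becomes piecewise constant on $\widetilde T_B$.}
\smallskip

First, $\widetilde T_B$ is normal. This is clear if $B=D$. If $B=\Spec k$, then $(V_F)_B$ is \'etale over $\Spec k[(F+E^\gp)/E^\gp]$. This is a normal toric variety, because $Q^\gp/E^\gp$ is torsion free. So the ``only if'' part follows from Lemma~\ref{const}(a).

Conversely, let $\mcal F$ be piecewise constant on $\widetilde T_B$. Let $t\in T_B$, and let $u\in U_B$ be a point of a chart above it. Remove from $U_B$ all connected components of the $(V_F)_B$ in \eqref{local} that do not contain $u$. What is left of each $(V_F)_B$ is empty or irreducible, by normality. Lemma~\ref{const}(b) now shows that $\mcal F$ is constant near $u$.

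Finally, among the faces in \eqref{local} with $u\in(V_F)_B$ there is a smallest one, and no other has the same corank $r$. The fiber of $(\widetilde T_r)_B$ over $t$ thus has degree one, so it is $\Spec\kappa(t)$. Hence $\mcal F$ is constant on $\Spec\kappa(t)$.
\end{proof}

\section{Comparison result for topological coverings}

Let $T\to S$ be a toroidal family over a log regular base, and let $\Spec O\to S$ be an analytic point, where $O=O_C$ has residue field $k$. We will identify the topological coverings of $T_C^\an$ with the split sheaves on $T_k$. Both will be described by the same descent data on a cover by contractible charts.

We give $\Spec O$ the inverse image log structure. It has a chart $\alpha:P\to O\setminus\{0\}$, where $P$ is $\Mb$ at the closed point. For $U$ of finite type over $O$, we write $U_\eta$ for the generic fiber of its formal completion. In particular $T_C^\an=(T_O)_\eta$, which we abbreviate to $T_\eta$.

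\subsection{Contractibility of small charts}
In this section a \emph{chart} is an affine \'etale $T_O$-scheme $U$ with a strict \'etale morphism of log schemes over $O$,
\[\phi:U\to\mathbf A_Q=\Spec\big(O\otimes_{\ZZ[P]}\ZZ[Q]\big),\]
where $Q\supset P$ is an fs monoid and $N=Q^\gp/P^\gp$ is free. By (L3), charts cover $T_k$. We write $\chi^q$ for the function defined by $q\in Q$.

For a face $F$ with $F\cap P=0$, the scheme $V_F$ lies in $U_k$ and is \'etale over $\Spec k[F]$. So it is normal, and $V_F^\circ$ is dense in it. These $V_F$ cover $U_k$. We say that the chart is \emph{small at} $u\in U_k$ if they are all connected and contain $u$, and \emph{small} if this holds for some $u$. Given any chart and any $u\in U_k$, invert in $Q$ the elements which are invertible at $u$. Then every sufficiently small affine neighborhood of $u$ is small at $u$: one only has to remove the components of the $V_F$ that miss $u$.

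If $U$ is small at $u$, then $Q/Q^*=\Mb_{\bar u}$. By verticality every $\chi^q$ divides a nonzero element of $O$. So $\tau(x)(q)=-\log|\chi^q(x)|$ defines a continuous map from $U_\eta$ to the convex set
\[\Delta=\{v\in\Hom(Q,\mathbf R_{\geq0})\ :\ v|_P=-\log|\alpha|\}.\]
We order $U_\eta$ by writing $x\preceq y$ if $|f(x)|\leq|f(y)|$ for all $f\in\mcal O(U)$.

\begin{lem}\label{contr}
Let $U$ be a small chart. Then $U_\eta$ is contractible, and for every $v\in\Delta$ the fiber $\tau^{-1}(v)$ has a greatest point $\xi_U(v)$. If $p:U'\to U$ is \'etale and $(U',\phi p)$ is small, then $p(\xi_{U'}(v))=\xi_U(v)$.
\end{lem}
\begin{proof}
Put $A=\mcal O(U)$. The points of $U_\eta$ are the multiplicative seminorms on $A$, bounded by $1$, which extend the absolute value of $O$.

\emph{The homotopy.} The torus $H=\Spec O[N]$ acts on $\mathbf A_Q$. Choose a basis of $N$, and call the corresponding coordinates $1+w_1,\dots,1+w_d$. Since $\phi$ is \'etale, there is a unique homomorphism of $O$-algebras
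\[A\to A[[w]],\qquad f\mapsto\sum_\beta (D_\beta f)\,w^\beta,\]
which has $D_0=\mathrm{id}$ and sends $\chi^q$ to $\chi^q(1+w)^{\bar q}$, where $\bar q$ is the class of $q$ in $N$. For $x\in U_\eta$ and $t\in[0,1]$, put
\[|f(x_t)|=\sup_\beta|(D_\beta f)(x)|\,t^{|\beta|}.\]
Both $\phi$ and a given $f$ are defined over a finitely generated subring of $O$. So all the $D_\beta f$ come from one noetherian ring, and the ideal they generate is generated by those with $|\beta|\leq n$, for some $n$. The supremum may then be restricted to $|\beta|\leq n$, for all $x$ and $t$. Hence $|f(x_t)|$ is continuous in $(x,t)$.

The seminorm $x_t$ is multiplicative for $t<1$ by Gauss's lemma, and for $t=1$ by continuity. We have thus defined a homotopy on $U_\eta$, and
\[x_0=x,\qquad x\preceq x_1,\qquad\tau(x_t)=\tau(x).\]

\emph{The fibers of $\tau$.} Let $C'$ be a complete algebraically closed extension of $C$, with ring of integers $O'$ and residue field $k'$. For $z\in\mathbf A_Q(O')$, let $U_z=H_{O'}\times_{\mathbf A_Q}U$ be the pullback of $U$ along the orbit map $g\mapsto gz$. It is \'etale over $H_{O'}$. We claim that its special fiber is integral.

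Let $F$ be the face formed by the $q$ with $|\chi^q(z)|=1$. The scheme $V_F^\circ$ is nonempty and integral, as $U$ is small. The homomorphisms $F^\gp\to N$ and $P^\gp\to Q^\gp/F^\gp$ have isomorphic kernels and the same cokernel. By (L2) at a point of $V_F^\circ$, they are injective with torsion free cokernel. So the reduced orbit map $H_{k'}\to\Spec k'[F^\gp]$ is a trivial torus bundle, and $(U_z)_{k'}$ is the product of $(V_F^\circ)_{k'}$ and a torus. As $k$ is algebraically closed, the claim follows.

Any $v\in\Delta$ is the valuation of some $z$, for a suitable $C'$, because $P^\gp$ is a direct summand of $Q^\gp$. By Hensel's lemma $U_z$ has an $O'$-point, and its image in $U_\eta$ lies over $v$. So $\tau$ is surjective.

Now let $f\in A$. By (F2), its pullback to the formal completion of $U_z$ is zero or of the form $cf'$, with $c\in O'$ and $f'$ of nonzero reduction. Put $c=0$ in the first case. Let $(g,y)$ be any $O'$-point of $U_z$. The Taylor expansion of the pullback of $f$ at this point, in the coordinates $(1+w)g$ on $H$, is $\sum(D_\beta f)(y)w^\beta$. Since $(U_z)_{k'}$ is integral, the expansion of $f'$ has nonzero reduction. Therefore
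\[|f(y_1)|=|c|,\]
which does not depend on $(g,y)$.

If $x,y\in U_\eta$ satisfy $\tau(x)=\tau(y)$, represent them by $O'$-points and take $z=\phi(x)$. Then $\phi(y)=gz$ for some $g\in H(O')$, so $(1,x)$ and $(g,y)$ are points of $U_z$. It follows that $x_1=y_1$.

\emph{Conclusion.} We can now write $x_1=\xi_U(\tau(x))$, and this is the greatest point of the fiber through $x$. The map $\xi_U$ is continuous, because $\tau$ is a surjection from a compact space to a Hausdorff space. So the identity of $U_\eta$ is homotopic to a map which factors through the convex set $\Delta$. The last assertion holds because the $D_\beta$ commute with $p^*$, by uniqueness.
\end{proof}

\subsection{Comparison theorem}
Fix a finite disjoint union $U$ of small charts such that $U_k\to T_k$ is surjective, and put $R=U\times_{T_O}U$. A \emph{loop} is a point of $R_k$, or of $R_\eta$, whose images under $p_1$ and $p_2$ are equal. Recall from (F2) that $\pi_0(R_k)=\pi_0(R_\eta)$.

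\begin{lem}\label{loops}
A connected component of $R_k$ contains a loop if and only if the corresponding component of $R_\eta$ does.
\end{lem}
\begin{proof}
A loop in $R_\eta$ reduces to a loop. Conversely, let $r\in R_k$ be a loop, with image $u\in U_k$. Replace $U$ by a neighborhood which is small at $u$. Choose a neighborhood $R'$ of $r$ which is small at $r$ for both $\phi p_1$ and $\phi p_2$. It suffices to find a loop in $R'_\eta$.

The two charts give two identifications of $Q/Q^*$ with $\Mb_{\bar r}$. They differ by an automorphism $\gamma$ of $Q/Q^*$ which fixes $P$. After shrinking $R'$, the corresponding monomials differ by units, so $\tau p_2=\gamma^*\tau p_1$ on $R'_\eta$. Now $\gamma$ has finite order, as it permutes the irreducible elements of $Q/Q^*$. Averaging an orbit gives a point $b\in\Delta$ fixed by $\gamma^*$. The maps $\tau p_1$ and $\tau p_2$ have the same fiber over $b$. By Lemma~\ref{contr}, the greatest point $x$ of this fiber satisfies $p_1(x)=\xi_U(b)=p_2(x)$.
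\end{proof}

An affine \'etale $T_k$-scheme $V$ lifts uniquely to an \'etale formal scheme over the completion of $T_O$. Let $V_\eta$ be the generic fiber of this lift. For a topological covering $W$ of $T_\eta$, define
\[(\Psi W)(V)=\{\text{continuous lifts }V_\eta\to W\text{ of }V_\eta\to T_\eta\}.\]
This is an \'etale sheaf on $T_k$ by (F1), since surjections of compact Hausdorff spaces are quotient maps.

\begin{thm}\label{comp}
The functor $\Psi$ is an equivalence $\Covtop(T_C^\an)\to\Split(T_k)$. It commutes with pullback along morphisms of toroidal families. For $e\in T(O)$, the stalk of $\Psi W$ at the reduction of $e$ is the fiber of $W$ at the generic point of $e$.
\end{thm}
\begin{proof}
Let $\mcal D_0\subset\mcal D(U_k/T_k)$ be the full subcategory defined by the condition that $c(\rho)=\mathrm{id}$ whenever $\rho$ contains a loop. By Lemma~\ref{loops}, it does not matter which kind of loop is meant. We identify both categories with $\mcal D_0$.

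By Lemma~\ref{const}, a split sheaf is constant on the special fiber of a small chart, so it belongs to $\mcal D(U_k/T_k)$. Consider any object of this last category, and a point $u\in U_k$ over $t\in T_k$. The restriction of the sheaf to $t$ is obtained by descent along $u\to t$. It is constant if and only if $c$ is the identity on $u\times_tu$. The points of $u\times_tu$ are the loops over $u$. Hence $\Split(T_k)=\mcal D_0$.

By Lemma~\ref{contr}, a covering $W$ is trivial on each component $a_\eta$ of $U_\eta$. By (F2), $\Psi W$ is then constant on the corresponding component $a$ of $U_k$, and $\Lambda_a$ is the set of sections of $W$ over $a_\eta$. Evaluating sections at a loop shows that $\Psi W\in\mcal D_0$.

Let $\overline R=U_\eta\times_{T_\eta}U_\eta$ be the fiber product of topological spaces. The maps $U_\eta\to T_\eta$ and $R_\eta\to\overline R$ are proper surjections. So $W$ is the quotient of $\coprod_a a_\eta\times\Lambda_a$ by the relation that $c$ defines. This proves that $\Psi$ is fully faithful.

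Conversely, take an object of $\mcal D_0$, and view $c$ as a locally constant function on $R_\eta$. Suppose that $r,r'\in R_\eta$ have the same image in $\overline R$. By (F1) there is $\omega\in U^{(3)}_\eta$ with $p_{13}\omega=r$ and $p_{23}\omega=r'$. Then $p_{12}\omega$ is a loop, so $c(r)=c(r')$. Thus $c$ descends to a locally constant function on $\overline R$, which is a cocycle, again by (F1). Let $W$ be the corresponding quotient of $\coprod_a a_\eta\times\Lambda_a$.

To see that $W$ is a covering, let $x\in T_\eta$, with preimages $y_0,\dots,y_n$ in $U_\eta$. On disjoint neighborhoods of the $y_i$, change the trivializations by $c(y_i,y_0)$. The cocycle becomes the identity on the fiber of $\overline R$ over $x$. By properness it is the identity over a neighborhood of $x$, and $W$ is trivial there. By construction $\Psi W$ is the given object.

The description of the stalk follows by lifting $e$ to $U$. For a morphism $f:T'\to T$, pulling back sections gives a map $f^*\Psi W\to\Psi f^*W$ of locally constant sheaves, compatibly with composition. It is bijective at the reductions of $O$-points. These meet every component of $T'_k$, which is reduced, so the map is an isomorphism.
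\end{proof}

\section{Cospecialization of the $(p')$-tempered fundamental group}

We return to the situation of Theorem~\ref{main}. Let $S$ and $S_n$ be as in (L5), for the point $\bar s_1$, and put $\overline S=Y(\bar s_1)$. The given specialization lets us regard both $\bar\eta_1$ and $\bar\eta_2$ as points of $\overline S$. We first show that the finite coverings of the two fibers come from the same toroidal families. We then apply \eqref{chain} to these families.

The closed fiber of $X_S\to S$ is geometrically reduced, so it has a smooth rational point. We lift this point to a section $e:S\to X_S$. By (L1), $e$ is a morphism of log schemes.

\subsection{Extension of finite coverings}\label{finite}

\begin{prop}\label{alg}
For every geometric point $\bar y$ of $\overline S_\tr$, the homomorphism $\ga(X_{\bar y})^\LL\to\ga(X_{\overline S_\tr})^\LL$ is an isomorphism.
\end{prop}
\begin{proof}
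Let $G$ be a finite $\LL$-group, and let $\mcal T$ be the sheaf on $S_\tr$ given by (S3). We show that $\mcal T$ is tamely ramified along $S\setminus S_\tr$; compare \cite{kisin}.

Let $L$ be the fraction field of the strict henselization of $S$ at a generic point of $S\setminus S_\tr$, and let $L'/L$ be a finite Galois extension which trivializes $\mcal T$. Give the valuation ring $V$ of $L'$ its standard log structure, and let $v$ be its closed log point. An element $\sigma$ of the wild inertia group satisfies $\sigma(a)/a\equiv1$ modulo the maximal ideal, for all $a\in L'^*$. So it acts trivially on $v$, and hence on the log scheme $X_v$.

Since $X_V$ is log regular, (L4) extends any $h\in\mcal T(L')$ to a k\'et $G$-torsor $T$ on $X_V$, trivialized along $e$. The trivialized torsors $T$ and $\sigma^*T$ have the same restriction to $X_v$. Restriction to the closed fiber is fully faithful on k\'et coverings of $X_V$, and of $\Spec V$. Indeed a morphism of coverings is an open and closed part of their product, of degree one over the source, and (S2) applies. Hence $\sigma h=h$, and $\mcal T$ is tame.

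By (L4) and (L5), $\mcal T$ is constant on some $S_{n,\tr}$. For the same reason every $G$-torsor on $\overline S_\tr$ is trivial, so trivializing a torsor along $e$ amounts to trivializing it at $e(\bar y)$. Therefore
\[\Hom(\ga(X_{\overline S_\tr}),G)=\mcal T(\overline S_\tr)=\mcal T_{\bar y}=\Hom(\ga(X_{\bar y}),G)\]
for every finite $\LL$-group $G$.
\end{proof}

\begin{lem}\label{model}
Let $Z$ be a Galois $\LL$-finite covering of $X_{\overline S_\tr}$, with group $G$. For $n$ sufficiently divisible, $Z$ comes from a k\'et $G$-torsor $T\to X_{S_n}$ such that $T\to S_n$ is a toroidal family.
\end{lem}
\begin{proof}
The covering is defined over some $S_{n,\tr}$, and by (L4) it extends to a k\'et torsor $T$ on $X_{S_n}$. The morphism $T\to S_n$ is proper, log smooth and vertical. We show that its base change $T'$ to $S_{nm}$ is saturated, where $m=|G|$.

Take a geometric point of $T'$. Let $P\subset Q\subset Q_T\subset Q'$ be the stalks of $\Mb$ at its images in $S_n$, $X_{S_n}$, $T$ and $T'$. The group $Q_T^\gp/Q^\gp$ is dual to an inertia subgroup of $G$, so $Q_T\subset\frac1mQ$. The monoid $Q'$ is the saturation of $Q_T+\frac1mP$. Hence
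\[\tfrac1mP\subset Q'=Q'^{\,\gp}\cap\tfrac1mQ.\]
So $\ZZ[Q']$ is a subalgebra of $\ZZ[\frac1mQ]$, and a direct summand of it as a $\ZZ[\frac1mP]$-module. By (L2), $\ZZ[\frac1mQ]$ is flat over $\ZZ[\frac1mP]$ with geometrically reduced fibers. The same is then true of $\ZZ[Q']$, and $\frac1mP\to Q'$ is saturated by (L2).
\end{proof}

We call such a $T$ a \emph{model} of $Z$. By (L4), a morphism of coverings extends uniquely to their models over a common $S_n$.

\subsection{Cospecialization morphisms}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z$ be a connected Galois $\LL$-finite covering of $X_{\overline S_\tr}$, with group $G$, and let $Z_i$ be its fiber at $\bar\eta_i$. By Proposition~\ref{alg}, as $Z$ varies, $Z_i$ runs through the connected Galois $\LL$-finite coverings of $X_{\bar\eta_i}$.

Choose a model $T\to S_n$, and let $D\subset S_n$ be the closure of the stratum of $\bar s_2$. It contains $\bar s_1$, which lies over the closed point. Write $T_{\bar s_i}$ for the fiber of the underlying scheme of $T$. By Theorem~\ref{comp} and Proposition~\ref{ext}, the chain \eqref{chain} defines a fully faithful functor
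\[\Phi_Z:\Covtop(Z_2^\an)\to\Covtop(Z_1^\an).\]

Replacing $n$ by a multiple replaces $D$ by a $D$-scheme and $T$ by its base change, so it does not change $\Phi_Z$. Each functor in \eqref{chain} commutes with pullback along morphisms of models, compatibly with composition. Hence $\Phi_Z$ extends to $G$-equivariant objects and passes to the limit over $Z$. We obtain a canonical functor $\Phi$ from the $\LL$-tempered coverings of $X_{\bar\eta_2}$ to those of $X_{\bar\eta_1}$.

Since $e^*Z$ is trivial, we can point $Z$ by a lift of $e$. For $n$ sufficiently divisible, this lift extends to a section of $T\to S_n$, because $S_n$ is normal and $T$ is finite over $X_{S_n}$. A split sheaf on $T_D$ is constant along this section, as $D$ is strictly local. By Theorem~\ref{comp}, $\Phi_Z$ therefore respects the fiber functors at the resulting points of $Z_1$ and $Z_2$. By \S\ref{temp}, it corresponds to a homomorphism $\Pi_{Z_1}\to\Pi_{Z_2}$. The limit of these homomorphisms is the required map
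\[\gtemp(X_{\bar\eta_1},e)^\LL\to\gtemp(X_{\bar\eta_2},e)^\LL.\]
Its outer class is determined by $\Phi$, so it does not depend on $e$.

(i) If $\bar s_1$ and $\bar s_2$ lie in the same stratum of $Y$, then $\Mb^\gp$ has the same rank at both, and $\bar s_1$ lies in $D^\circ$. By Proposition~\ref{ext}, every functor in \eqref{chain} is an equivalence. So all the maps $\Pi_{Z_1}\to\Pi_{Z_2}$ are isomorphisms, and so is their limit.

(ii) The map $\Pi_{Z_1}\to\Pi_{Z_2}$ is surjective, because $\Phi_Z$ is fully faithful on equivariant objects. So the limit has dense image. A $G$-set, viewed as a constant equivariant covering, is sent by $\Phi_Z$ to itself. Thus the map on pro-$\LL$ completions is the isomorphism given by Proposition~\ref{alg}.

(iii) Let $\bar s_3\to\bar s_2$ be a further specialization, and let $D_3\subset S_n$ be the closure of the stratum of $\bar s_3$. It contains $D$. To compute the functor for $\bar s_3\to\bar s_2$, we may use the pullback of $T$ to a finite level of $Y(\bar s_2)$. At that level, the closure of the stratum of $\bar s_3$ maps into $D_3$.

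Now let $\mcal F\in\Split(T_{D_3})$. Its pullbacks provide the extensions used in all three constructions. So the functor for $\bar s_3\to\bar s_2$ sends $\mcal F|_{T_{\bar s_3}}$ to $\mcal F|_{T_{\bar s_2}}$, and the functor for $\bar s_2\to\bar s_1$ sends the latter to $\mcal F|_{T_{\bar s_1}}$. This is also the image of $\mcal F|_{T_{\bar s_3}}$ under the functor for $\bar s_3\to\bar s_1$.
\end{proof}

\end{document}
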